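# Sharp and Effective Myhill–Nerode Theorems for Operator Precedence Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** The operator precedence languages (OPLs) are deterministic context-free languages with a decidable inclusion problem. Henzinger, Kebis, Mazzocchi, and Saraç characterized them by the finite index of a syntactic congruence. We strengthen this theorem in two ways. First, we show that their congruence can have $2^{\Omega(n^4)}$ classes for an automaton with $n$ states, and we give a criterion whose worst-case index is $2^{\Theta(n^2)}$. Second, we make the theorem effective. If the precedence matrix has precedence functions, then the index of a language given by an arbitrary deterministic pushdown automaton is either infinite or below a computable bound, and one can decide which. In particular, it is decidable whether a deterministic context-free language is visibly pushdown, which extends Stearns's regularity test. The hypothesis cannot be dropped: for the four-letter matrix of programs with exceptions, finiteness of the index is undecidable. It is also undecidable whether a deterministic context-free language is an OPL for some matrix.

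## 1 Introduction

Many specifications of recursive programs are naturally written as deterministic pushdown automata (DPDAs), for which inclusion is undecidable. The usual remedy is to let the input dictate the stack operations. In the visibly pushdown languages (VPLs), each letter has a fixed operation [2]. In Floyd's more general operator precedence languages (OPLs), a matrix selects the operation by comparing the next letter with the top of the stack [7, 13]. To benefit from either theory, one must first know that the language at hand belongs to the class.

Henzinger, Kebis, Mazzocchi, and Saraç [10] gave a criterion for this. They attach to each language $L$ over a precedence alphabet a congruence $\equiv_L$, which has finite index exactly when $L$ is an OPL. For an automaton with $n$ states and $m$ letters, their count gives $2^{O(mn^4)}$ classes. The criterion comes without a procedure for testing it. For the classical Myhill–Nerode theorem, such a procedure exists: the index of the language of a DPDA is either infinite or computably bounded, so regularity is decidable [17, 18].

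We first sharpen the criterion. It suffices to count the classes of the ordinary syntactic congruence that contain certain well-formed factors, which we call pieces. Over a fixed alphabet there are $2^{O(n^2)}$ of these, and this bound is optimal. In contrast, the exponent $n^4$ is unavoidable for $\equiv_L$.

Our main result makes the criterion effective for all matrices with *precedence functions*, that is, matrices obtained by comparing numerical priorities. These include the matrix of arithmetic expressions and all visibly pushdown alphabets. For such a matrix, we compute from any DPDA a bound that the index cannot exceed unless it is infinite. It follows that one can decide whether the language is an OPL.

One would like the same result for every matrix, and we prove that this is impossible. For the standard matrix of calls, returns, handlers, and exceptions, the problem is undecidable and no computable bound exists. Thus, recognizing the class among the deterministic context-free languages is decidable for VPLs and undecidable for OPLs.

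**Overview.** Section 2 fixes the automaton models. Section 3 presents the sharp criterion. Section 4 makes it effective under precedence functions, and Section 5 shows undecidability in general. Section 6 concludes. The proofs are in the appendix.

**Related Work.** Congruences for VPLs were introduced in [1] and extended to OPLs in [10]. Recently, Pradella [15] applied the Myhill–Nerode theorem for trees to the parse trees of an OPL and obtained canonical minimal tree automata. The qualitative part of our criterion is a variant of these results. Its automaton follows the one in [10], and its upper bound uses the state relations known from determinization [2, 13].

Deciding whether the language of a DPDA lies in a given subclass is the classical subclass containment problem [8]. Positive answers are known for the regular languages [17, 18] and the parenthesis languages [12], and [3] treats a subclass of the VPLs. We know of no earlier answer for VPLs or OPLs.

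Our cuts adapt Valiant's null-transparent stack segments [18], and our types are the elements of an ordinal bicyclic monoid [11]. We use Sénizergues's theorem that language equivalence of DPDAs is decidable [16]. The undecidability proof starts from boundedness of reset nets [6] and uses the idea of lossy simulation [14].

## 2 Operator Precedence Languages

We write $w^{\triangleleft}$ and $w^{\triangleright}$ for the first and last letters of $w$, $w^R$ for its reversal, and $u^{-1}L=\{v\mid uv\in L\}$. Stacks are written with the top on the left.

### 2.1 Operator Precedence Automata and Structured Words

A *precedence alphabet* $\widehat\Sigma$ is a finite alphabet $\Sigma$ with a matrix that assigns exactly one of $a\lessdot b$, $a\doteq b$, $a\gtrdot b$ to each ordered pair of letters. The delimiter $\#\notin\Sigma$ satisfies $\#\lessdot a\gtrdot\#$ and $\#\doteq\#$.

**Definition 1 (operator precedence automaton [13]).** An *OPA* has finitely many states, some initial and some final, and a stack of cells that each hold a letter and a state. Let $a$ be the top letter and $b$ the next input letter, each being $\#$ if absent.

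- If $a\lessdot b$, it reads $b$ and *pushes* $b$ with the current state.
- If $a\doteq b\neq\#$, it reads $b$ and *shifts*, replacing the top letter by $b$.
- If $a\gtrdot b$, it *pops* without reading.

The new state is chosen nondeterministically. The choice depends on the kind of move, the current state, and the letter read or the state popped. A run accepts if it ends in a final state with empty input and empty stack. The accepted languages are the *$\widehat\Sigma$-OPLs*.

OPAs can be effectively determinized and converted into DPDAs, and the $\widehat\Sigma$-OPLs are closed under union [13]. The letters on the stack depend only on the input. We call the machine obtained by ignoring states the *parser*.

**Definition 2 (piece).** A *link* is a word of length two over $\Sigma\cup\{\#\}$ or a chain. A *chain* is a word $a_0x_0a_1\cdots a_kx_ka_{k+1}$ with $k\ge1$, where $a_0\lessdot a_1\doteq\cdots\doteq a_k\gtrdot a_{k+1}$ and every $a_ix_ia_{i+1}$ is a link. A *flat word* is a word $a_1x_1\cdots x_{k-1}a_k$ over $\Sigma$ with $k\geq1$, where $a_1\doteq\cdots\doteq a_k$ and every $a_ix_ia_{i+1}$ is a link. A *piece* is a link or a flat word.

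Equivalently, $axb$ is a link when the parser, with $a$ on top and input $xb$, reads $x$ and returns to its initial stack without shifting or popping the cell of $a$.

### 2.2 Deterministic Pushdown Automata

**Definition 3 (DPDA).** The states of a DPDA are divided into reading, push, and pop states. Its stack is a word of push states. For a reading state $p$, a push state $s$, and a pop state $q$, the moves are
$$(p,\gamma)\xrightarrow{a}(\delta(p,a),\gamma),\qquad (s,\gamma)\xrightarrow{\varepsilon}(\delta(s),s\gamma),\qquad (q,s\gamma)\xrightarrow{\varepsilon}(\delta(q,s),\gamma).$$
The initial stack is empty, and all final states are reading states. From the initial configuration, every word leads to a reading state.

Every DPDA can be put effectively into this form, by keeping the top symbol in the state and removing blocking and silent loops [9].

Let $L(p,\gamma)$ be the language accepted from $(p,\gamma)$. A pop state $q$ is an *exit* of $(p,\alpha)$ if some word $v$ leads from $(p,\alpha)$ to $(q,\varepsilon)$. In that case $v^{-1}L(p,\alpha\gamma)=L(q,\gamma)$. A run sees $\gamma$ only after reaching an exit, so
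$$L(p,\alpha\gamma)=L(p,\alpha\gamma')\iff L(q,\gamma)=L(q,\gamma')\text{ for all exits }q\text{ of }(p,\alpha).\tag{1}$$

## 3 A Sharp Finite-Index Criterion

**Definition 4 (index).** For $L\subseteq\Sigma^*$, let $x\sim_Ly$ when $uxv\in\#L\#\Leftrightarrow uyv\in\#L\#$ for all $u,v\in(\Sigma\cup\{\#\})^*$. The *index* $\operatorname{ind}(L)$ is the number of classes of $\sim_L$ that contain a piece.

The congruence $\equiv_L$ of [10] classifies all words, including those that leave many cells pending. This accounts for the gap in the next theorem.

**Theorem 5.** Let $\widehat\Sigma$ have $m$ letters.

1. If an OPA with $n$ states accepts $L$, then $\operatorname{ind}(L)\le2(m+1)^2\,2^{n^2}$.
2. If $\operatorname{ind}(L)$ is finite, then $L$ has an OPA of size polynomial in $m$ and $\operatorname{ind}(L)$.
3. Over a fixed three-letter alphabet, there are languages $L_n$ with OPAs of $O(n)$ states such that $\operatorname{ind}(L_n)\ge2^{n^2}$ and $\equiv_{L_n}$ has at least $2^{n^4}$ classes.

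Hence $L$ is a $\widehat\Sigma$-OPL if and only if $\operatorname{ind}(L)$ is finite. By [10], the decidability and undecidability results below also apply to the finiteness of $\equiv_L$.

## 4 Deciding Finiteness of the Index

**Definition 6 (precedence functions [7]).** Maps $f,g\colon\Sigma\to\{1,\dots,r\}$ are *precedence functions* if $a\lessdot b$, $a\doteq b$, $a\gtrdot b$ hold exactly when $f(a)<g(b)$, $f(a)=g(b)$, $f(a)>g(b)$, respectively. We call their values *ranks*.

**Example 7.** Let $(g,f)$ be $(2,1)$ on calls, $(1,3)$ on returns, and $(2,3)$ on internal letters. The OPLs for this matrix are the VPLs for this partition [5].

Precedence functions also reach beyond VPLs. The language $\{a^nb^n,\,c^nd^n,\,e^n(bd)^n\mid n\ge1\}$ is not a VPL [5]. It is an OPL when $(g,f)$ is $(3,1)$ on $a$ and $e$, $(1,2)$ on $b$, $(3,2)$ on $c$, and $(2,3)$ on $d$.

**Theorem 8.** There is a computable function $\Phi$ with the following property. If $\widehat\Sigma$ has precedence functions with $r$ ranks and $L$ is accepted by a DPDA with $n$ states, then $\operatorname{ind}(L)$ is infinite or at most $\Phi(n,r)$. Given such an alphabet and a DPDA, it is decidable whether its language is a $\widehat\Sigma$-OPL.

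An alphabet has finitely many partitions, so Example 7 gives the following.

**Corollary 9.** It is decidable whether a DPDA accepts a VPL, both for a given partition of the alphabet and for some partition.

The case where all letters are internal is Stearns's theorem.

For the rest of this section, we treat $\#$ as an ordinary letter with $f(\#)=g(\#)=1$, raise all other ranks by one, and use a fresh delimiter. We fix a DPDA $\mathcal D$ for $K=\#L\#$ and adjust $n$ and $r$ accordingly. If $L$ is an OPL, then so is $K$.

### 4.1 Types of Words

Replace each letter $a$ by a *closer* followed by an *opener*, $]_{g(a)}\,[_{f(a)}$. The parser's stack then becomes a stack of openers. The closer $]_e$ removes openers while the top one has rank greater than $e$. It then removes one more if the top one has rank $e$.

**Definition 10 (type).** For a bracket word $w$, put $w^{(1)}=w$. For $e=1,\dots,r$, match the brackets of rank $e$ in $w^{(e)}$ as usual. Let $i_e(w)$ and $j_e(w)$ count the unmatched closers and openers among them.

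The *height* of a prefix of $w^{(e)}$ is its number of $[_e$ minus its number of $]_e$. The word $w^{(e+1)}$ consists of the brackets of $w^{(e)}$ that have rank greater than $e$ and occur at the minimum height.

For $1\le e\le r+1$, put
$$I_e=(i_1,\dots,i_{e-1}),\qquad J_e=(j_1,\dots,j_{e-1}),\qquad t_e=(I_e,J_e).$$
The *type* of $w$ is $t_{r+1}(w)$, and its *pair at rank $e$* is $(i_e(w),j_e(w))$. Vectors are compared lexicographically.

For example, $[_2\ ]_1\ ]_2\ [_2\ [_2\ [_1\ [_2$ has the pair $(1,1)$ at rank 1 and the pair $(1,2)$ at rank 2.

**Lemma 11.** The following hold for all words $u,v,w$.

- **(a)** $t_e(uv)$ is determined by $t_e(u)$ and $t_e(v)$. Also, $J_e(uv)$ is determined by $J_e(u)$ and $t_e(v)$.
- **(b)** $J_e(uv)\ge J_e(v)$, with equality exactly when $J_e(u)\le I_e(v)$. In that case, no opener of $u$ of rank less than $e$ is on the parser's stack after $uv$.
- **(c)** At ranks $\ge e$, the pairs of $uv$ are those of $u$ if $J_e(u)>I_e(v)$, and those of $v$ if $J_e(u)<I_e(v)$. If $J_e(u)=I_e(v)$ and $e\le r$, then $i_e(uv)\ge i_e(u)$ and $j_e(uv)\ge j_e(u)-i_e(v)$.
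- **(d)** Reading $w$ acts on the parser's stack as $]_1^{i_1(w)}\cdots\,]_r^{i_r(w)}$ does, and then adds a sequence $\omega(w)$ of openers of $w$ that depends only on $w$. In $\omega(w)$, exactly $j_e(w)$ openers of rank $e$ lie beneath all those of smaller rank.
- **(e)** Every prefix of a piece has $i_e\le2$ for all $e$. Every suffix of a piece has $j_e\le2$ for all $e$.

For a push state $s$ and a pop state $q$, let $W_{s,q}$ be the set of words leading from $(\delta(s),\varepsilon)$ to $(q,\varepsilon)$. These are the words that $\mathcal D$ can read between pushing $s$ and popping it from state $q$. A large entry in the type of such a word forces some entry to be unbounded.

**Lemma 12.** One can compute from $n$ and $r$ a number $B$ such that every $w\in W_{s,q}$ has some $d\le r+1$ with the following properties. All entries of $t_d(w)$ are at most $B$. If $d\le r$, then $i_d+j_d$ is unbounded on $\{w'\in W_{s,q}\mid t_d(w')=t_d(w)\}$.

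### 4.2 Cutting the Stack

For a stack word $\alpha$, let $R_\alpha$ relate each pop state $q$ to the exits of $(q,\alpha)$. Let $\mathrm{sil}_\alpha$ be the partial function that sends $q$ to the exit reached without reading, if there is one. Both turn concatenation into composition.

**Definition 13 (cut).** A *cut* replaces a stack $\alpha\beta\gamma$ by $\alpha\gamma$, where $\alpha$ and $\beta$ are nonempty and end in the same symbol, $R_{\alpha\beta}=R_\alpha$, and $\mathrm{sil}_\beta$ is idempotent. Its *ends* are the last cells of $\alpha$ and $\beta$.

A cut remains a cut when cells are added above or below.

In a run of $\mathcal D$, the *age* of a cell is the word read since it was pushed. Suppose a run reaches $(p,\alpha\beta\gamma)$ and the ends of a cut have ages $z$ and $yz$. Write the input as $xyz$. Both ends were pushed from the same state, so $xy^kz$ reaches $(p,\alpha\beta^k\gamma)$ for all $k\ge0$.

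After a cut, we measure ages in the run on $xz$. The cells of $\alpha$ keep their ages, and an age $y_0yz$ in $\gamma$ becomes $y_0z$.

**Lemma 14.** Let $N=n2^{n^2}(n^n+1)^n$.

- **(a)** Any set of more than $N$ cells of a stack contains both ends of some cut.
- **(b)** For a cut as above and a pop state $q$, if there are only finitely many languages $L(q,\alpha\beta^k\gamma)$ with $k\geq0$, then they are all equal.

The next lemma identifies cuts that preserve the language. Its threshold $B$ does not depend on the unknown OPA for $K$.

**Lemma 15.** Assume that $K$ is an OPL. Let a run reach $(q,\theta)$, where $q$ is a pop state and the top cell has age $w$. Suppose that $e=r+1$, or that $e\le r$ and $\max(i_e(w),j_e(w))>B$. If the ends of a cut have ages $z$ and $yz$ with
$$t_e(yz)=t_e(z)\quad\text{and}\quad J_e(z)=J_e(w),$$
then the cut preserves $L(q,\theta)$.

### 4.3 From Cuts to a Bounded Index

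A whole stack cannot in general be shortened without changing its language. However, it splits into boundedly many segments, each of which can be shortened if $\mathcal D$ reaches it while reading a piece.

**Lemma 16.** Assume that $K$ is an OPL. One can compute from $n$ and $r$ a number $H$ with the following property. Let a run reach $(p,\theta\gamma)$. There are a factorization $\theta=\theta_1\cdots\theta_h$ and words $\tilde\theta_l$, obtained from $\theta_l$ by cuts, such that $\tilde\theta=\tilde\theta_1\cdots\tilde\theta_h$ has length at most $H$. They depend only on $\theta$ and the ages of its cells.

Moreover, if $v$ leads from $(p,\tilde\theta_1\cdots\tilde\theta_{l-1})$ to an exit $q$, then
$$L(q,\theta_l\theta_{l+1}\cdots\theta_h\gamma)=L(q,\tilde\theta_l\theta_{l+1}\cdots\theta_h\gamma),$$
provided that one of the following holds:

- **(i)** $i_e(v)\le2$ for all $e$;
- **(ii)** the ages of all cells of $\theta$ have $j_e\le2$ for all $e$.

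To prove Theorem 8, we apply case (i) to the stack that a piece finds, and case (ii) to the cells that it leaves behind. The effect of the piece is then described by a table of bounded size.

## 5 Undecidability for Programs with Exceptions

Let $\widehat\Sigma_{\mathrm{exc}}$ have the following matrix.

| | $0$ | $1$ | $\bar0$ | $\bar1$ |
|---|---|---|---|---|
| $0$ | $\lessdot$ | $\lessdot$ | $\doteq$ | $\gtrdot$ |
| $1$ | $\lessdot$ | $\lessdot$ | $\gtrdot$ | $\doteq$ |
| $\bar0,\bar1$ | $\gtrdot$ | $\gtrdot$ | $\gtrdot$ | $\gtrdot$ |

With $0,\bar0,1,\bar1$ read as call, return, handler, and exception, this is the matrix used for model checking in [4]. It has no precedence functions, since they would satisfy $f(0)=g(\bar0)<f(1)=g(\bar1)<f(0)$.

A *reset machine* $\mathcal C$ has a finite control graph and $k\geq1$ nonnegative counters, initially zero. Each transition specifies, for each counter, either a reset to zero or the addition of $-1$, $0$, or $1$. The machine is *bounded* if it reaches finitely many counter vectors. Boundedness is undecidable [6]. The result is stated there for Petri nets with reset arcs, whose transitions split into such unit steps.

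**Theorem 17.** From a reset machine $\mathcal C$ one can construct a DPDA for a language $L$ over $\{0,1,\bar0,\bar1\}$ with the following properties. If $\mathcal C$ is bounded, then $L$ is a $\widehat\Sigma_{\mathrm{exc}}$-OPL. Otherwise, $L$ is not an OPL for any matrix.

**Corollary 18.** It is undecidable whether a DPDA accepts a $\widehat\Sigma_{\mathrm{exc}}$-OPL, and whether it accepts an OPL for some matrix. Over $\widehat\Sigma_{\mathrm{exc}}$, no computable function of the size of the DPDA bounds the finite values of $\operatorname{ind}(L)$, or those of the index of $\equiv_L$.

### 5.1 Encoding Counters

For $x,y\in\{0,1\}^*$, let $x/y$ be what remains of $x$ after deleting its shortest prefix that contains $y$ as a subsequence. When it is defined, $x/y$ lists the unbarred letters on the parser's stack after $x^R\bar y$. We have $x/(yy')=(x/y)/y'$. The operation is also monotone: if $x'$ is a suffix of $x$ and $x'/y$ is defined, then $x'/y$ is a suffix of $x/y$.

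Number the transitions of $\mathcal C$ from 1. A *log* consists of a path $\tau_1\cdots\tau_T$ from the initial control state, with $T\ge1$, and vectors $\mathbf m_t,\mathbf n_t\in\mathbb N^k$ such that:

- if $\tau_t$ adds $d$ to counter $i$, then $\mathbf n_t[i]=\mathbf m_t[i]+d$;
- if $\tau_t$ resets counter $i$, then $\mathbf n_t[i]=\mathbf m_t[i]=0$.

Put $\tau_0=0$ and $\mathbf n_0=\mathbf0$. The log is *honest up to $t$* if $\mathbf m_s\le\mathbf n_{s-1}$ componentwise for $1\le s\le t$. In that case, by induction, $\tau_1\cdots\tau_t$ is executable and reaches a vector $\ge\mathbf n_t$. Conversely, every execution gives an honest log whose vectors $\mathbf n_t$ are the true counter values.

Let $M=4k+2$, $Z=1\,0^M(10)^M$, and $\pi_t=t\bmod2$. Define the blocks
$$U_t=0^{\tau_t}1\Big(\prod_{i=1}^k0^{\mathbf n_t[i]}\,101\,\pi_t\,01\Big)Z,\qquad V_t=1\Big(\prod_{i=1}^k0^{\mathbf m_t[i]}\,1\,\pi_t\,01\Big)Z.$$
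Since $\mathbf m_t[i]\le\mathbf n_t[i]+1$, the word $V_t$ is a subsequence of $U_t$. Moreover, $|U_t|-|V_t|\le c$ for a constant $c$ that depends only on $\mathcal C$.

Let $L_{\mathcal C}$ consist of the words
$$(U_0U_1\cdots U_T)^R\;\overline{V_1\cdots V_T}$$
for all logs, honest or not. The word $U_0\cdots U_T$ decodes uniquely from left to right, and $U_t$ determines $V_t$. So a DPDA accepts $L_{\mathcal C}$: it pushes the unbarred letters, then pops them while checking their format and comparing each $U_t$ with $V_t$.

The parser instead matches $V_t$ against $U_{t-1}$, until the log stops being honest. Its lag behind the DPDA is $Q_t=(U_0\cdots U_t)/(V_1\cdots V_t)$.

**Lemma 19.** If the log is honest up to $t$, then $Q_t=U_t$. Otherwise, $Q_t$ is a proper suffix of $Z$.

### 5.2 From Boundedness to Finite Index

To rule out other matrices, we add test words. Let
$$P=\{x^R\bar y\mid x,y\in\{0,1\}^+,\ x/y=\varepsilon,\ Z\text{ is not a factor of }x\},\qquad L=L_{\mathcal C}\cup P.$$
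A DPDA for $L$ records whether $Z^R$ occurs while it pushes, and then runs the appropriate test. The next two lemmas prove Theorem 17.

**Lemma 20.** If $\mathcal C$ is bounded, then $L$ is a $\widehat\Sigma_{\mathrm{exc}}$-OPL.

**Lemma 21.** If $L$ is an OPL for some matrix, then $\mathcal C$ is bounded.

## 6 Conclusion

We gave a Myhill–Nerode criterion for OPLs with worst-case index $2^{\Theta(n^2)}$. On deterministic context-free languages, it is decidable for every matrix with precedence functions and undecidable in general.

Two questions remain open. First, we have not classified the individual matrices for which the problem is decidable, and we do not claim that precedence functions are necessary. Second, our bound $\Phi$ is a tower of exponentials whose height is linear in the number of ranks. We have no matching lower bound, and we do not know the exact complexity of the decision problem.

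## References

1. R. Alur, V. Kumar, P. Madhusudan, M. Viswanathan. Congruences for visibly pushdown languages. ICALP 2005.
2. R. Alur, P. Madhusudan. Visibly pushdown languages. STOC 2004.
3. V. Bárány, C. Löding, O. Serre. Regularity problems for visibly pushdown languages. STACS 2006.
4. M. Chiari, D. Mandrioli, M. Pradella. Model-checking structured context-free languages. CAV 2021.
5. S. Crespi Reghizzi, D. Mandrioli. Operator precedence and the visibly pushdown property. *J. Comput. Syst. Sci.* 78, 2012.
6. C. Dufourd, A. Finkel, Ph. Schnoebelen. Reset nets between decidability and undecidability. ICALP 1998.
7. R. W. Floyd. Syntactic analysis and operator precedence. *J. ACM* 10, 1963.
8. E. P. Friedman, S. A. Greibach. On equivalence and subclass containment problems for deterministic context-free languages. *Inf. Process. Lett.* 7, 1978.
9. S. Ginsburg, S. A. Greibach. Deterministic context free languages. *Inf. Control* 9, 1966.
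10. T. A. Henzinger, P. Kebis, N. Mazzocchi, N. E. Saraç. Regular methods for operator precedence languages. ICALP 2023. arXiv:2305.03447.
11. J. W. Hogan. The $\alpha$-bicyclic semigroup. *Semigroup Forum* 6, 1973.
12. D. E. Knuth. A characterization of parenthesis languages. *Inf. Control* 11, 1967.
13. V. Lonati, D. Mandrioli, F. Panella, M. Pradella. Operator precedence languages: their automata-theoretic and logic characterization. *SIAM J. Comput.* 44, 2015.
14. R. Mayr. Undecidable problems in unreliable computations. *Theor. Comput. Sci.* 297, 2003.
15. M. Pradella. Operator precedence tree automata. arXiv:2611.22792, 2026.
16. G. Sénizergues. L(A)=L(B)? Decidability results from complete formal systems. *Theor. Comput. Sci.* 251, 2001.
17. R. E. Stearns. A regularity test for pushdown machines. *Inf. Control* 11, 1967.
18. L. G. Valiant. Regularity and related problems for deterministic pushdown automata. *J. ACM* 22, 1975.

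## A Omitted Proofs

### Theorem 5

*Part 1.* To a link $axb$, associate the relation between the state just after $a$ and the state in which the OPA has read $x$ and returned to the same stack, with $b$ unread. To a flat word, associate the relation between the states just after its first and last letters.

Neither relation depends on the surrounding input or stack. Between the two moments, the only net change to the stack is that a flat word replaces the top letter by its own last letter. Hence two pieces of the same kind, with the same first letter, last letter, and relation, can replace each other in any accepting run. Counting these data gives the bound.

*Part 2.* Fix a representative piece for every kind, first letter, last letter, and class of $\sim_L$ that occur together. A state is a triple $(y,x,b)$, where $y$ is $\#$ or a representative flat word, and $y^{\triangleright}xb$ is a representative link. The letter $b$ is a guess of the next input letter, checked when that letter is read.

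The initial triples are $(\#,\varepsilon,b)$. From $(y,x,b)$:

- a push leads to $(b,\varepsilon,b')$, for a new guess $b'$;
- a shift leads to $(yxb,\varepsilon,b')$, for a new guess $b'$;
- popping the state $(y',x',y^{\triangleleft})$ leads to $(y',x'yx,b)$.

By Definition 2, each resulting triple again describes a flat word or $\#$, and a link. We replace these by their representatives, initially and after each move.

Consider a run on $w$ with correct guesses. Concatenate the words $yx$ of the stored states from bottom to top, then that of the current state, the unread input, and $\#$. Moves leave this word unchanged, and replacements preserve its class. So it is always equivalent to $\#w\#$. Taking as final states the triples $(\#,x,\#)$ with $x\in L$ gives an OPA for $L$.

*Part 3.* Let all entries of the matrix on $\{a,b,c\}$ be $\lessdot$. For positive integers, write $\langle i,j\rangle=a^iba^jc$ and $\langle i,j,k,l\rangle=a^iba^jba^kba^lc$. Let $L_n$ consist of the words $\langle i,k\rangle\,x\,\langle j,l\rangle$, where $i,j,k,l\le n$ and $x$ is a list of quadruples that contains $\langle i,j,k,l\rangle$.

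An OPA checks the format, guesses and marks one quadruple, and verifies first $i$ and then $j$. Its states record the last letter and whether it is marked. The final pops therefore reveal the marked input in reverse, and the OPA verifies first $l$ and then $k$. It holds one number at a time, so $O(n)$ states suffice.

For $S\subseteq\{1,\dots,n\}^4$, let $x_S$ list $S$. For this matrix and nonempty $x$, the definition in [10] shows that $x\equiv_Ly$ implies $uxv_0\in L\Leftrightarrow uyv_0\in L$ for all $u,v_0$. Indeed, its side conditions hold when its other two context words, $u_0$ and $v$, are empty. The contexts $\langle i,k\rangle$ and $\langle j,l\rangle$ thus separate all $2^{n^4}$ words $x_S$.

Finally, restrict $S$ to quadruples $(i,1,k,1)$. The resulting $2^{n^2}$ chains $c\,x_S\langle1,1\rangle\#$ are separated by the left contexts $\#a^iba^k$. ∎

### Lemma 11

The junction of $uv$ lies $j_1(u)$ above the minimum height of $u$, and $i_1(v)$ above that of $v$. Hence
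$$i_1(uv)=i_1(u)+\max(0,i_1(v)-j_1(u)),\qquad j_1(uv)=j_1(v)+\max(0,j_1(u)-i_1(v)),$$
$$(uv)^{(2)}=\begin{cases}u^{(2)}&\text{if }j_1(u)>i_1(v),\\ u^{(2)}v^{(2)}&\text{if }j_1(u)=i_1(v),\\ v^{(2)}&\text{if }j_1(u)<i_1(v).\end{cases}\tag{2}$$
Apply these rules rank by rank, up to the first $d$ with $j_d(u)\ne i_d(v)$. This gives (a), (c), and the first sentence of (b).

For (d), a matched pair of rank 1, together with its contents, has no net effect on the stack. The prefix ending at the last unmatched $]_1$ acts as $]_1^{i_1(w)}$. The first unmatched $[_1$ protects the stack beneath it from the rest of $w$.

So $w$ acts as $]_1^{i_1(w)}$, then as $w^{(2)}$, and then adds a sequence containing $j_1(w)$ openers of rank 1. That sequence is empty or has $[_1$ at its bottom. Induction on the number of ranks proves (d).

For the rest of (b), let $e>1$. If $j_1(u)<i_1(v)$, then $]_1^{i_1(v)}$ removes all of $\omega(u)$. If $j_1(u)=i_1(v)$, it leaves exactly $\omega(u^{(2)})$, and we continue inductively with $u^{(2)}$ and $v^{(2)}$.

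For (e), after a piece has been read, only the openers of its first and last letters can remain. By (d), every suffix has $j_e\le2$. Reversing words and exchanging $f$ with $g$ preserves pieces and exchanges $i_e$ with $j_e$. This gives the claim for prefixes. ∎

### Lemma 12

Let $X_{p,p'}$ generate the words leading from $(p,\varepsilon)$ to $(p',\varepsilon)$. The rules are $X_{p,p}\to\varepsilon$ for all states, and
$$X_{p,p'}\to aX_{\delta(p,a),p'},\qquad X_{s,p'}\to X_{\delta(s),q}X_{\delta(q,s),p'}$$
for reading states $p$, push states $s$, and pop states $q$. Thus the bracket words of $W_{s,q}$ have a grammar with $n^2+r^2$ nonterminals and right sides of length at most two.

We prove the statement for the language $W$ of any bracket grammar with $\nu$ nonterminals and right sides of length at most two, with a bound $B(\nu,r)$. We use induction on $r$, the case $r=0$ being trivial. We may assume that all nonterminals are useful.

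If $i_1+j_1$ is unbounded on $W$, take $d=1$. Otherwise it is bounded on the language of every nonterminal, because adding a bracket at either end changes it by at most one.

Let $\phi$ count $]_1$ as $1$, $[_1$ as $-1$, and other brackets as $0$. Then $i_1$ is the maximum of $\phi$ over prefixes. The prefixes of the words of a nonterminal have a grammar with $2\nu$ nonterminals and right sides of length at most two, and $\phi$ is bounded above on them.

Every repetition $X\Rightarrow^+uXv$ in a derivation of such a prefix therefore has $\phi(uv)\le0$, and removing it does not decrease $\phi$. A tree without repetitions yields at most $4^\nu$ brackets. So $i_1\le4^\nu$ on every nonterminal, and symmetrically $j_1\le4^\nu$.

Annotate each nonterminal with the pair $(i_1,j_1)$ of the word it derives. In each rule, erase the symbol discarded by (2), if any, and erase the terminals of rank 1. With the start symbol annotated by the pair of $w$, this grammar generates
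$$\{w'^{(2)}\mid w'\in W,\ t_2(w')=t_2(w)\}.$$
Apply the induction hypothesis to this language and $w^{(2)}$. It suffices to take
$$B(\nu,r)=\max\{4^\nu,\ B(\nu(4^\nu+1)^2,\,r-1)\}.\qquad∎$$

### Lemma 14

*(a)* We claim that any sequence of $(n^n+1)^b$ self-maps of a set of size at most $n$, each with an image of size at most $b$, has a nonempty consecutive block with idempotent product. For $b=1$, a constant map is idempotent.

For $b>1$, form groups of $n^n+1$ maps. If every group has a product with an image of size less than $b$, use induction. Otherwise some group has a product with an image of size $b$. Two nonempty prefixes of this group have the same product $\psi$, whose image has size $b$. The product of the maps between them fixes that image pointwise and has an image of size at most $b$. It is therefore idempotent.

Now color each given cell by its symbol and by $R_\alpha$, where $\alpha$ is the stack prefix ending at that cell. More than $(n^n+1)^n$ cells share a color. Apply the claim to the maps $\mathrm{sil}$ of the factors between consecutive such cells, made total by one extra point. The resulting block is the word $\beta$ of a cut.

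*(b)* Put $L_k=L(q,\alpha\beta^k\gamma)$ and suppose $L_i=L_{i+d}$ with $d>0$. All configurations $(q,\alpha\beta^k)$ have the same exits. By (1), $L(q',\gamma)=L(q',\beta^d\gamma)$ for each exit $q'$. By (1) again, $L_k=L_{k+d}$ for all $k\ge0$.

Fix a word $v$ and let $k>|v|$. If the run on $v$ does not reach an exit of $(q,\alpha\beta^{|v|+1})$, its outcome is independent of $k$. Otherwise it crosses one of the first $|v|+1$ copies of $\beta$ silently. By idempotence, it then crosses all remaining copies silently, leaving each in the same state. Again the outcome is independent of $k$.

Thus membership of $v$ in $L_k$ is periodic and eventually constant in $k$. It is therefore constant. ∎

### Lemma 15

Let $s$ be the top symbol, so that $w\in W_{s,q}$. Take $d$ from Lemma 12. Then $d\le e$, so both hypotheses on the cut also hold for $d$. Let
$$W'=\{w'\in W_{s,q}\mid t_d(w')=t_d(w)\}.$$

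Write the input as $xyz$ with $z=z'w$, and write $\theta=\alpha\beta\gamma$ for the cut. Put $u_k=xy^kz'$ and $L_k=L(q,\alpha\beta^k\gamma)$. For every $w'\in W'$, the word $u_kw'$ reaches $(q,\alpha\beta^k\gamma)$, so
$$L_k=(u_kw')^{-1}K.$$
By Lemma 14(b), it suffices to show that there are finitely many $L_k$.

Fix a complete deterministic OPA $\mathcal A$ for $K$, with $\kappa$ states. By Lemma 11(a), $t_d(y^kz'w')=t_d(z)$. In particular, $J_d(y^kz'w')=J_d(w')$. By Lemma 11(b,d), the stack of $\mathcal A$ after $u_kw'$ has the form
$$\omega(w')\,\mu\,\Theta,$$
where all openers in $\mu$ have rank at least $d$. Here $\Theta$ is the part of the stack left by $x$ that starts at its topmost surviving opener of rank less than $d$. It is empty if there is no such opener. This part is determined by $x$ and $I_d(z)$. Together with its stored states, it is therefore independent of $k$ and $w'$.

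If $d=r+1$, then $\mu$ is empty. Taking $w'=w$ gives finitely many configurations of $\mathcal A$, and we are done.

Let $d\le r$, and suppose that $\kappa^{\kappa+2}+1$ indices $k$ give distinct languages $L_k$. Choose $\ell$ at least as large as their lengths $|u_k|$, and such that words of length at most $\ell$ distinguish these languages pairwise. Choose $w'\in W'$ with $i_d(w')>\ell$ or $j_d(w')>\ell$.

The bottom cell of $\omega(w')$ is written at a position of $w'$ that is independent of $k$. Two of the indices agree on the following three data:

- the state of $\mathcal A$ just after this position;
- the state stored in this cell;
- the map on states induced by popping all of $\mu$.

After $u_kw'$, their configurations can differ only in $\mu$.

Suppose $i_d(w')>\ell$. In the action of $w'$ given by Lemma 11(d), the closers of rank less than $d$ leave at most $\ell$ cells above $\Theta$, all of rank at least $d$. The closers of rank $d$ remove them all. So $\mu$ is empty and the two configurations coincide.

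Suppose $j_d(w')>\ell$. Directly above $\mu$ lies a stretch of openers of rank at least $d$, more than $\ell$ of which have rank $d$. A letter $a$ with $g(a)\ge d$ removes at most one of the latter and goes no deeper. On a continuation of length at most $\ell$, the part $\mu$ can therefore be reached only by a letter with $g(a)<d$ or at the end of the input. In either case, all of $\mu$ is popped at once, with the same effect in both runs.

In both cases, two of the chosen languages agree on all words of length at most $\ell$, a contradiction. ∎

### Lemma 16

We apply $t_e$ and $J_e$ to cells through their ages. Put $C=B+2$. The *precision* of a cell is the least $e$ with $\max(i_e,j_e)>C$, or $r+1$ if there is none.

*Segments.* Factor $\theta$ from the top. The segment $\theta_l$ starts with the first unused cell, its *head*, whose precision we call $e_l$. It continues as long as the cells have precision at least $e_l$ and the same $J_{e_l}$ as the head. By Lemma 11(b), every $J_e$ is nondecreasing down the stack. We claim:

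$(*)$ If $l<l'$ and $e_l\le e_{l'}$, then $J_{e_l}$ is larger on $\theta_{l'}$ than on $\theta_l$.

Otherwise $J_{e_l}$ is constant between the two heads. Inductively, each of $\theta_l,\dots,\theta_{l'-1}$ then ended because the next cell had a precision less than that of its head. This gives $e_l>e_{l+1}>\dots>e_{l'}$, a contradiction.

By $(*)$, the values $(e_l,J_{e_l})$ of the heads are distinct. Hence $h\le(r+1)(C+1)^r$.

*Cuts.* Process the segments from top to bottom. On $\theta_l$, the function $t_{e_l}$ takes at most $(C+1)^{2r}$ values. While the segment has more than $N(C+1)^{2r}$ cells, Lemma 14(a) provides a cut of it whose ends agree on $t_{e_l}$. Perform such cuts by a fixed rule, and call the result $\tilde\theta_l$. The head is never removed. We may take $H=(r+1)(C+1)^{3r}N$.

Cuts change ages, so we must check the following invariant. For every $l'$, the remaining cells of $\theta_{l'}$ keep their value of $t_{e_{l'}}$. If $e_{l'}\le r$, its head also keeps its pair at rank $e_{l'}$.

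Consider a cut in $\theta_l$ whose ends have ages $z$ and $yz$. The cells above the deleted part keep their ages. Below it, an age $y_0yz$ becomes $y_0z$, which preserves $t_{e_l}$ by Lemma 11(a). This settles the cases $l'\le l$ and $e_{l'}<e_l$. In the remaining case, $(*)$ and Lemma 11(b) give
$$J_{e_l}(y_0)>I_{e_l}(yz)=I_{e_l}(z).$$
By Lemma 11(c), the entire type is then preserved.

*Preservation of the language.* Consider one cut in $\theta_l$, and put $e=e_l$. Just before this cut, let the head have age $w$ and the ends have ages $z$ and $yz$. Extend the current run by $v$, so that the head is on top in state $q$. The three ages become $wv$, $zv$, and $yzv$. By Lemma 11(a),
$$t_e(yzv)=t_e(zv),\qquad J_e(zv)=J_e(wv).$$
If $e=r+1$, Lemma 15 applies. Otherwise there are two cases.

- Suppose $J_e(w)<I_e(v)$. Since $J_e(w)=J_e(z)=J_e(yz)$, all three extended ages have the pairs of $v$ at ranks $\ge e$, by Lemma 11(c). So Lemma 15 applies with $r+1$ in place of $e$.
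- Suppose $J_e(w)\ge I_e(v)$. If $i_e(w)>C$, then $i_e(wv)>B$ by Lemma 11(c). Otherwise $j_e(w)>C$. By the invariant, (ii) fails, so (i) holds and $j_e(wv)\ge j_e(w)-2>B$. Either way, Lemma 15 applies with $e$.

Thus each cut from $\theta_l$ to $\tilde\theta_l$ preserves the language accepted from $q$. ∎

### Theorem 8

Suppose that $\operatorname{ind}(L)$ is finite. By Theorem 5, $L$ is an OPL, and so is $K$.

Let $x$ be a piece. Consider a reachable configuration $(p,\sigma)$, where $p$ is a reading state and $|\sigma|\le H$. Reading $x$ leads to a configuration $(p',\eta\sigma')$ with $p'$ a reading state. Here $\sigma'$ is the part of $\sigma$ that was never popped, and $\eta$ consists of new cells. The ages in $\eta$ are suffixes of $x$, and Lemma 16 determines from them a word $\tilde\eta$ of length at most $H$.

The *table* of $x$ maps each such $(p,\sigma)$ to $(p',\tilde\eta,\sigma')$. The number of possible tables has a bound $\Phi$ computable from $n$ and $H$. We show that $u$ and the table of $x$ determine $(ux)^{-1}K$, for every word $u$.

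Let $u$ lead to $(p,\theta)$, with $p$ a reading state. Apply Lemma 16 with $\gamma=\varepsilon$, and put
$$c_l=(p,\tilde\theta_1\cdots\tilde\theta_l\,\theta_{l+1}\cdots\theta_h).$$
These configurations are reachable, since they arise by cuts. Let $(p',\tilde\eta,\sigma')$ be the table entry for $c_h$.

Suppose that the run on $x$ from $c_h$ pops the heads of exactly $k$ segments. Then $\sigma'=\zeta\tilde\theta_{k+1}\cdots\tilde\theta_h$, where $\zeta$ is a proper suffix of $\tilde\theta_k$, or is empty if $k=0$. Both $k$ and $\zeta$ are determined by $u$ and $\sigma'$.

For each $l\le k$, a prefix of $x$ leads from $(p,\tilde\theta_1\cdots\tilde\theta_{l-1})$ to an exit. Lemmas 11(e) and 16(i) give $x^{-1}L(c_{l-1})=x^{-1}L(c_l)$. With $\gamma'=\zeta\theta_{k+1}\cdots\theta_h$, we obtain
$$(ux)^{-1}K=x^{-1}L(c_k)=L(p',\eta\gamma')=L(p',\tilde\eta\gamma').$$
The last equality follows from Lemmas 11(e) and 16(ii), together with (1), one segment of $\eta$ at a time. The right side depends only on $u$ and the table. Pieces with equal tables are therefore equivalent under $\sim_L$, and $\operatorname{ind}(L)\le\Phi$.

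By Theorem 5, if $L$ is an OPL, then it has an OPA of computably bounded size. To decide the problem, enumerate the OPAs up to that size, convert each into a DPDA, and test it for equivalence with the given one [16]. ∎

### Lemma 19

We have $Q_0=U_0$ and $Q_t=(Q_{t-1}U_t)/V_t$. This is always defined, since $V_t$ is a subsequence of $U_t$.

Let $Z^-=0^M(10)^M$ be $Z$ without its first letter. Then $Z^-/10^M=\varepsilon$. The part of $U_t$ before its final $Z$ has fewer than $M$ ones, so matching $(10)^M$ goes beyond that part. Hence
$$(Z^-U_t)/Z\text{ is a proper suffix of }Z.\tag{3}$$

For distinct bits $\pi,\pi'$, consider the counter factors $u=0^n101\pi01$ and $v=0^m1\pi'01$.

- If $m\le n$, then $u/0^m1=01\pi01$. Matching $\pi'01$ consumes this remainder exactly, so $u/v=\varepsilon$.
- If $m>n$, then $0^m1$ consumes at least $0^n101$. Since $\pi'01$ is not a subsequence of $\pi01$, the match overshoots $u$.
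- If the first 1 of $u$ has already been consumed, the match overshoots for every $m$, because $1\pi'01$ is not a subsequence of $01\pi01$.

We now use induction on $t$. Suppose the log is honest up to $t-1$, so that $Q_{t-1}=U_{t-1}$. The first letter of $V_t$ consumes the prefix $0^{\tau_{t-1}}1$. If $\mathbf m_t\le\mathbf n_{t-1}$, all counter factors and $Z$ then match exactly, and $Q_t=U_t$.

Otherwise some counter factor overshoots. It ends in 1, so it consumes the first 1 of what follows, and every later counter factor overshoots as well. When only the final $Z$ of $V_t$ is left to match, the remainder is therefore a suffix of $Z^-U_t$.

The same holds if $Q_{t-1}$ is already a proper suffix of $Z$. In both situations, (3) and monotonicity finish the proof. ∎

### Lemma 20

An OPA for $P$ checks the regular conditions, that every barred letter is shifted, and that the last shift is on the bottom cell. By closure under union, it remains to treat $L_{\mathcal C}$.

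Since $\mathcal C$ is bounded, the blocks $U_t$ have bounded length on logs that are honest up to $t$. By Lemma 19, there is a constant $b$ with $|Q_t|\le b$ on all logs.

Suppose $j$ letters of $\overline{V_t}$ have been read, and put $A=|U_0\cdots U_{t-1}|$. The DPDA has popped $A+j$ letters, up to an additive constant. The parser has removed at least $A-b+j$ unbarred letters, since each barred letter removes at least one. It has removed at most $A+j+c$, since the first $j$ letters of $V_t$ embed in the first $j+c$ letters of $U_t$. So on $L_{\mathcal C}$, the two positions stay within a bounded distance.

An OPA can therefore simulate the DPDA with a bounded buffer. While pushing, it records the top letter in its state, so it later knows every letter that the parser removes. When the parser is ahead, the buffer holds the letters that the DPDA has not yet popped. When the DPDA is ahead, the OPA guesses the letters it needs, or the end of the stack. It verifies these guesses as the parser catches up, at the latest during the final pops. It rejects if the buffer overflows.

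All guesses are verified, so only words of $L_{\mathcal C}$ are accepted. With a large enough buffer, all of them are accepted. ∎

### Lemma 21

Fix a matrix for which $L$ is an OPL. Suppose that $x_ny_n\in L$ for infinitely many $n$. Then $x_ny_{n'}\in L$ for some $n\ne n'$ in each of the following situations.

- **(A)** The parser's stack has bounded height after $x_n$. Indeed, a deterministic OPA then repeats a configuration.
- **(B)** The cell of the last letter of $x_n$ is neither shifted nor popped while $y_n$ is read. Indeed, the words $x_n^{\triangleright}y_n\#$ are then links, and by Theorem 5 two of them have the same first letter and the same class.

*The matrix is forced.* Let $\{a,b\}=\{0,1\}$. Each family below lies in $P$, and each indicated exchange produces a word outside $L$. Each step is applied to both choices of $a$.

1. Consider $a^n\bar a^n$. By (A) with $x_n=a^n$, we have $a\lessdot a$. By (A) with $x_n=a^n\bar a$, we cannot have $a\gtrdot\bar a$. Next, (B) with $x_n=a^{n-1}$ excludes $a\lessdot\bar a$ and then forces $\bar a\gtrdot\bar a$.
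2. Consider $a^nb^{n+1}\bar a^n$. By (A) with $x_n=a^nb$, we cannot have $a\gtrdot b$. Unless $b\gtrdot\bar a$, each $\bar a$ removes at most one $b$, and (B) applies with $x_n=a^{n-1}$. So $b\gtrdot\bar a$.
3. Consider $(ab)^n\bar a^n$. If $a\doteq b$, the stack after $(ab)^n$ holds only the letter $b$, and the first $\bar a$ pops all of it. Then (A) applies with $x_n=(ab)^n\bar a$. So $a\lessdot b$.
4. Consider $(baa)^{2n}(\bar a\bar b)^{2n}$. Unless $\bar a\gtrdot\bar b$, no $\bar b$ removes an unbarred letter, while each $\bar a$ goes no deeper than the nearest $a$. Then (B) applies with $x_n=(baa)^n$. So $\bar a\gtrdot\bar b$.

The only entries left open compare a barred letter with a later unbarred one, and they are never consulted on words of $L$. On these words the parser therefore behaves as over $\widehat\Sigma_{\mathrm{exc}}$.

*The machine is bounded.* Suppose it is not. Choose infinitely many honest logs whose final blocks $U_T$ have lengths differing pairwise by more than $c$. Split the word of each log just after its prefix $U_T^R$. By Lemma 19, $Q_T=U_T$, so (B) applies.

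Hence the final block of one log can replace that of another, with the barred part unchanged, and the result lies in $L$. It contains $Z^R$, so it lies in $L_{\mathcal C}$. By unique decoding, the two final blocks determine the same block $V$. Both have lengths between $|V|$ and $|V|+c$, a contradiction. ∎

### Corollary 18

Undecidability follows from Theorem 17 and [6]. A computable bound on $\operatorname{ind}(L)$ would bound the size of an OPA for $L$, by Theorem 5. So would a computable bound on the index of $\equiv_L$, by the construction in [10]. The enumeration at the end of the proof of Theorem 8 would then decide the problem. ∎
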